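\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Short derivations of Appell--Lerch identities]{Every identity among Appell--Lerch series has a short elementary derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P83, 11F27, 11F37, 33E05.}
\keywords{Overpartitions, rank, Appell--Lerch series, theta functions, elliptic nets}

\begin{abstract}
We prove that three functional equations of the Appell--Lerch series imply every polynomial identity among Appell--Lerch series and quotients of theta functions, and that for a fixed number of variables and fixed degree the derivation can be taken to have polynomial length. With the classical rules for Lambert series, the same holds for derivatives. In particular, every such identity for overpartition ranks, in any modulus and on any arithmetic progression, has a short proof which makes no use of modular forms.
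\end{abstract}

\maketitle

\section{Introduction}

Dyson \cite{Dy} defined the rank of a partition as its largest part minus its number of parts. Since the work of Atkin and Swinnerton-Dyer \cite{ASD}, a great many identities have been found for the number of partitions of given rank modulo $M$. Overpartitions \cite{CL} carry both this rank and an $M_2$-rank, with counting functions $\overline{N}(a,M,n)$ and $\overline{N}_2(a,M,n)$, and have a similar literature. These identities, like those for Ramanujan's mock theta functions, are built from
\[
J(q):=(q;q)_\infty,\qquad j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty
\]
and the Appell--Lerch series
\[
m(x,q,z):=\frac{1}{j(z;q)}\sum_{k\in\Z}\frac{(-1)^kq^{\binom k2}z^k}{1-q^{k-1}xz}.
\]
We write $J_k:=J(q^k)$ and $j(x,y;q):=j(x;q)j(y;q)$.

Hickerson and Mortenson \cite{HM1} developed a calculus for $m(x,q,z)$ and used it to compute the deviations of Dyson's rank from its average \cite{HM2}. Lovejoy and Osburn \cite{LO} did the same for the two overpartition ranks, and Allen, Osburn and Storzer \cite{AOS} treated a further family. In this method one lines up the Appell--Lerch series so that they cancel, and is left with an identity among theta quotients. Hickerson and Mortenson suggest in their introduction that the last step can be done by classical means. In practice it is often done by comparing coefficients of modular forms, as in \cite{FG,GN} and both examples of \cite{LO}. Two questions arise. Does the calculus by itself prove every true identity? If it does, must the proofs sometimes be enormously long?

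We show that the calculus is complete and that its proofs can be kept short. Its rules are \cite[Proposition 3.1 and Theorem 3.5]{HM1}
\begin{align}
m(Qx,Q,z)&=1-x\,m(x,Q,z),\label{shift}\\
m(x,Q,z)&=x^{-1}m(x^{-1},Q,z^{-1}),\label{flip}
\end{align}
and, for $d\ge1$,
\begin{multline}\label{split}
m(x,Q,z)=\sum_{i=0}^{d-1}Q^{-\binom{i+1}2}(-x)^i\,m\bigl(-Q^{\binom d2-di}(-x)^d,Q^{d^2},z'\bigr)\\
+\frac{z'J(Q^d)^3}{j(xz;Q)j(z';Q^{d^2})}\sum_{i=0}^{d-1}
\frac{Q^{\binom i2}(-xz)^i\,j(-Q^{\binom d2+i}(-x)^dzz';Q^d)\,j(Q^{di}z^d/z';Q^{d^2})}{j(-Q^{\binom d2}(-x)^dz',Q^iz;Q^d)}.
\end{multline}
The case $d=1$ of \eqref{split} is the formula for changing $z$.

Single rank deviations to an even modulus also involve a derivative. We therefore put
\[
m_k(x,Q,z):=(x\partial_x)^km(x,Q,z),\qquad L_k(x;Q):=(x\partial_x)^k\log j(x;Q),
\]
for $k\ge0$ and $k\ge1$ respectively. The Lambert series $L=L_1$ satisfies the evident relations
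\begin{equation}\label{Leasy}
\begin{gathered}
L(Qx;Q)=L(x;Q)-1,\qquad L(x^{-1};Q)=1-L(x;Q),\\
L(x;Q)=\sum_{i=0}^{d-1}L(Q^ix;Q^d),
\end{gathered}
\end{equation}
and the addition formula for the Weierstrass $\zeta$-function \cite[Chapter 20]{WW},
\begin{equation}\label{Ladd}
1-L(a;Q)-L(b;Q)-L(c;Q)+L(abc;Q)=\frac{J(Q)^3j(ab,bc,ca;Q)}{j(a,b,c,abc;Q)}.
\end{equation}

To state the results we must say what a derivation is. Fix $n\ge0$. Let $e(v):=e^{2\pi iv}$, $q=e(\tau)$ and $x_i=e(u_i)$ for $1\le i\le n$, and put
\[
V:=\Q+\Q\tau+\Q u_1+\dots+\Q u_n .
\]
A \emph{monomial} is a function $e(v)$ with $v\in V$. A \emph{base} is a monomial $Q=e(\beta+r\tau)$ with $r>0$. A \emph{product} is a function obtained by multiplying a non-zero constant, a monomial, and finitely many factors $J(Q)^{\pm1}$ and $j(x;Q)^{\pm1}$, where the $Q$ are bases and $x\notin Q^{\Z}$ are monomials. Whether two products are equal is seen by comparing their factors, and we take such equalities for granted. Accordingly, let $\cP$ be the $\C$-algebra of formal sums of products, in which only proportional products may be combined.

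An \emph{expression} is a polynomial over $\cP$ in formal symbols $m_k(x,Q,z)$ and $L_k(x;Q)$, with monomial arguments at which these functions are defined. It is an \emph{identity} if it evaluates to the zero function of $(\tau,u)$.

An \emph{instance} is the difference of the two sides of one of the rules \eqref{shift}--\eqref{Ladd}, or of one of its derivatives in $x,a,b,c$, after monomials have been substituted for the letters. Derivatives are computed by the Leibniz rule and $x\partial_xj=jL$. We require that all symbols be defined and that no factor $j$ vanish. A \emph{derivation} of an expression $F$ is a formal equality
\[
F=\sum_i M_iR_i,
\]
where each $R_i$ is an instance and each $M_i$ is a product times a monomial in the symbols. Its \emph{length} is the number of summands, an instance with parameter $d$ being counted $d$ times.

Finally, an expression has \emph{size} $N\ge2$ and \emph{order} $\omega$ if the following hold. It has at most $N$ terms. Each term has at most $N$ factors $J^{\pm1}$, $j^{\pm1}$ and at most $\omega$ symbols, all with $k\le\omega$. Every monomial $e(v)$ in it has coordinates in $N^{-1}\Z\cap[-N,N]$, and every base has a power equal to $q^N$. Every expression has some size and order.

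\begin{theorem}\label{main}
Every identity has a derivation. An identity of size $N$ and order $\omega$ has a derivation of length at most $N^C$, where $C$ depends only on $n$ and $\omega$. If the only symbols in the identity are the $m(x,Q,z)$, then only \eqref{shift}--\eqref{split} are needed, without derivatives.
\end{theorem}

The main step concerns identities with no symbols. By a \emph{three-term relation} we mean a specialization of Weierstrass's formula
\begin{equation}\label{W}
j(ac,a/c,bt,b/t;Q)=j(at,a/t,bc,b/c;Q)+\frac bc\,j(ab,a/b,ct,c/t;Q),
\end{equation}
multiplied by a product and viewed as an element of $\cP$.

\begin{theorem}\label{products}
Every linear identity of size $N$ among products is a sum of at most $N^C$ three-term relations, where $C$ depends only on $n$.
\end{theorem}

\begin{corollary}\label{ranks}
Consider a true linear identity among at most $N$ series
\[
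\sum_{\nu\ge0}\overline N(a,M,A\nu+B)q^\nu,\qquad \sum_{\nu\ge0}\overline N_2(a,M,A\nu+B)q^\nu\qquad(0\le B<A),
\]
with $M$ and $A$ dividing $N$, together with an expression in $q$ of size $N$ and order $1$. Once the generating functions \eqref{Rbar} of the two ranks are inserted, it has a derivation of length at most $N^C$ with $C$ absolute.
\end{corollary}

\begin{remark}
Theorem \ref{main} applies equally to Dyson's rank, to the classical mock theta functions and to the Hecke-type double sums of \cite{HM1}, through the representations in \cite{HM1,HM2}. Those representations are input: we claim nothing about converting an arbitrary $q$-hypergeometric series into Appell--Lerch series. We also make no attempt to find a good value of $C$.
\end{remark}

\begin{remark}
Gritsenko, Skoruppa and Zagier \cite{GSZ} raise the question of explaining all linear relations among theta blocks by formulas such as \eqref{W}. The case $n=1$ of Theorem \ref{products} does this, provided that theta quotients are allowed as intermediate terms.
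\end{remark}

\begin{remark}
The principle that quartic theta relations determine an elliptic curve is due to Ward \cite{Wa}, Mumford \cite{Mu}, V\'elu \cite{Ve} and Stange \cite{St}. The qualitative part of Theorem \ref{products} is close to their work, and we use Stange's net polynomials. Koornwinder \cite{Ko} discusses classical consequences of \eqref{W}, and Hemmecke and Radu \cite{HR} compute the relations among eta functions one level at a time. The contribution here is the uniform polynomial bound and its extension to Appell--Lerch series. In Section 4 we use the jump of a Mordell integral, which is the partial theta series in the heuristic of \cite{HM1}. For other uses of this Stokes phenomenon, see \cite{CDS}.
\end{remark}

Section 2 collects facts about theta functions. We prove Theorem \ref{products} in Section 3 and Theorem \ref{main} in Section 4. In Section 5 we deduce Corollary \ref{ranks} and return to an example from \cite{LO}. Modular forms are used to show that derivations exist, but they play no part in the derivations themselves.

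\section{Preliminaries}

Throughout, \emph{polynomial} means bounded by $N^C$ with $C$ depending only on $n$ and $\omega$. If one of the terms in \eqref{W} vanishes, then \eqref{W} is trivial or is an equality of two products, and so is zero in $\cP$.

\begin{lemma}\label{cocycle}
A three-term relation has a derivation of length at most $3$.
\end{lemma}

\begin{proof}
We may assume that no term vanishes. The case $d=1$ of \eqref{split} gives
\[
m(t^2,Q,a/t)-m(t^2,Q,b/t)=\frac{bJ(Q)^3j(ab,a/b;Q)}{t\,j(at,a/t,bt,b/t;Q)}.
\]
Add the instances for $(a,b)$ and $(b,c)$ and subtract the one for $(a,c)$. The symbols cancel, and clearing denominators gives \eqref{W}.
\end{proof}

\begin{lemma}\label{common}
A product of size $N$ can be written, with polynomial size, using only the base $q^N$.
\end{lemma}

\begin{proof}
If $Q^k=q^N$, then $k\le N^2$ and
\[
j(x;Q)=\frac{J(Q)}{J(Q^k)^k}\prod_{i=0}^{k-1}j(Q^ix;Q^k),\qquad J(Q)=\prod_{i=1}^k(Q^i;Q^k)_\infty .
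\]
In the last product the factors $i$ and $k-i$ combine to give $j(Q^i;Q^k)/J(Q^k)$. If $k$ is even, the middle factor is $j(y,-y;Q^k)/J(Q^k)^2$, where $y^2=Q^{k/2}$.
\end{proof}

After replacing $\tau$ by $\tau/N$, we may thus work in the single base $q$. Put $\Lambda:=\Z+\Z\tau$ and
\[
s(v):=e(-v/2)\,j(e(v);q)/J_1^3,\qquad \langle a,b\rangle:=s(a+b)s(a-b).
\]
The function $s$ is odd, and
\begin{equation}\label{quasi}
s(v+1)=-s(v),\qquad s(v+\tau)=-e(-v-\tau/2)s(v).
\end{equation}
Up to a product factor, \eqref{W} reads
\begin{equation}\label{Ws}
\langle a,c\rangle\langle b,t\rangle=\langle a,t\rangle\langle b,c\rangle+\langle a,b\rangle\langle c,t\rangle .
\end{equation}
Let $X:=\wp/(2\pi i)^2$ and $Y:=\wp'/(2\pi i)^3$ for the lattice $\Lambda$, and let $e_1,e_2,e_3$ be the values of $X$ at the half-periods. Classically \cite[Chapter 20]{WW},
\begin{equation}\label{XY}
X(b)-X(a)=\frac{\langle a,b\rangle}{s(a)^2s(b)^2},\qquad Y(a)=\frac{s(2a)}{s(a)^4},\qquad Y^2=4\prod_{i=1}^3(X-e_i).
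\end{equation}
In particular $X(b)-X(a)$ and $Y(a)$ are products or zero.

Let $U:=\Q u_1+\dots+\Q u_n$. We say that a meromorphic function $F(\tau,u)$ \emph{has weight} $k\in\Z$ if, for some $M$, it is invariant under translation of $u$ by $M\Lambda^n$ and
\[
F\Bigl(\frac{a\tau+b}{c\tau+d},\frac{u}{c\tau+d}\Bigr)=(c\tau+d)^kF(\tau,u)\qquad\text{for all }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma(M).
\]
For $v\in V\setminus\Lambda$, the functions $X(v)$ and $Y(v)$ have weights $2$ and $3$. The \emph{index} of $\prod s(w_i)^{n_i}$, with $w_i\in U\setminus\{0\}$, is the quadratic form $\kappa=\sum n_iw_i^2$. Put $\mathcal L_i:=L_1(x_i;q)$ and $E:=L_2(-1;q)$.

\begin{lemma}\label{separate}
For each $\kappa$ in a finite set, fix a product $S_\kappa$ of index $\kappa$. Suppose that a finite sum
\[
\sum J_1^{\epsilon}\,e(w)\,S_\kappa\,\mathcal L_1^{\alpha_1}\cdots\mathcal L_n^{\alpha_n}E^l\,F
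\]
vanishes, where $\epsilon\in\{0,1\}$, $w\in\Q\tau+U$, $F$ has weight $k$, and the terms have distinct $(\epsilon,w,\kappa,\alpha,l,k)$. Then every $F$ is zero.
\end{lemma}

\begin{proof}
Fix a general point $(\tau,u)$ and a sufficiently divisible $M$, with $24\mid M$. Replace $u$ by $u+h\tau$ with $h\in M\Z^n$. Then $\mathcal L_i$ becomes $\mathcal L_i-h_i$, and by \eqref{quasi} the factor $e(w)S_\kappa$ is multiplied by
\[
e\bigl(w_U(h)\tau-\kappa(h,u)-\kappa(h,h)\tau/2\bigr),
\]
where $w_U$ is the component of $w$ in $U$. For distinct $(\kappa,w_U)$, the logarithms of the absolute values of these multipliers are distinct polynomials in $h$ without constant term. Along a general ray one multiplier therefore dominates all the others exponentially. Hence the polynomial in $h$ accompanying each multiplier vanishes. This separates the terms according to $(\kappa,w_U,\alpha)$.

Since $E=E_2/12-X(1/2)$, where $E_2$ is the Eisenstein series, it remains to treat a relation $\sum\eta^\epsilon q^aE_2^lF=0$. Replace $(\tau,u)$ by $(\tau/y,u/y)$, where $y=Mt\tau+1$ and $t=1,2,\dots$. This gives
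\[
\sum\eta^\epsilon F\,y^{k+\epsilon/2}\,e(a\tau/y)\Bigl(y^2E_2+\frac{6y(y-1)}{\pi i\tau}\Bigr)^l=0 .
\]
The left side is meromorphic in $y^{-1/2}$ near $0$ and has zeros accumulating there, so it vanishes for all $y$. This separates $a$ and $\epsilon$. Replacing $\tau$ by $\tau+Mt$ fixes $F$ and $E_2$ but not $1/\tau$, which separates $l$. Finally, the powers of $y$ separate $k$.
\end{proof}

\section{Proof of Theorem \ref{products}}

The strategy is to rewrite an identity as a polynomial in a bounded number of variables, apply a degree bound for ideal membership there, and convert the result into three-term relations. We first need a qualitative statement for free parameters.

Let $\rho:=n+2$ and let $w_1,\dots,w_\rho$ be free variables. Put
\[
B_{ii}:=s(w_i)^2,\qquad B_{ik}:=\frac{s(w_i+w_k)}{s(w_i)s(w_k)}\quad(i\ne k).
\]
For $v\in\Z^\rho$ define
\begin{equation}\label{net}
\Psi_v:=s(v\cdot w)\Big/\prod_is(w_i)^{v_i^2}\prod_{i<k}B_{ik}^{v_iv_k}.
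\end{equation}
Write $Y^2=4X^3-g_2X-g_3$. By \cite[Sections 3 and 4]{St}, $\Psi_v$ is a weighted homogeneous rational function over $\Q$ of $g_2$, $g_3$ and the $X(w_i)$, $Y(w_i)$. With $\mathbf e_i$ the standard basis vectors, $\Psi_{K\mathbf e_i}$ is the $K$-th division polynomial and $\Psi_{\mathbf e_i-\mathbf e_k}=X(w_k)-X(w_i)$.

Consider the algebra $\cP$ in the variables $w_i$, and let $I$ be the ideal spanned by the three-term relations in base $q$. Write $[P]$ for the class of a product in $\cP/I$, with $[0]=0$. For non-zero $a\in A:=\sum\Q w_i$ put
\begin{equation}\label{coords}
x(a):=\frac13\sum_{k}[X(a)-e_k],\qquad y(a):=[Y(a)],\qquad \varepsilon_i:=\frac13\sum_k[e_i-e_k].
\end{equation}
The case $t=0$ of \eqref{Ws} says that $[X(c)-X(b)]+[X(b)-X(a)]=[X(c)-X(a)]$. Hence
\[
x(a)-x(b)=[X(a)-X(b)],\quad x(a)-\varepsilon_i=[X(a)-e_i],\quad \varepsilon_i-\varepsilon_k=[e_i-e_k].
\]
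Also $\sum\varepsilon_i=0$, so we may write $4\prod(x-\varepsilon_i)=4x^3-\gamma_2x-\gamma_3$. The discriminant $\delta=16\prod_{i<k}(\varepsilon_i-\varepsilon_k)^2$ is the class of a product, and so is a unit. Let $S$ be the $\Q$-subalgebra of $\cP/I$ generated by
\[
\gamma_2,\quad\gamma_3,\quad\delta^{-1},\quad x(a),\quad y(a)^{\pm1},\quad (x(a)-x(b))^{-1}\qquad(a\neq\pm b).
\]

\begin{proposition}\label{generic}
The ring $S$ contains $[\Psi_v]^{\pm1}$ for all $v\ne0$. An element of $S$ which evaluates to the zero function is zero.
\end{proposition}

\begin{proof}
Let $G$ be the group of products modulo the subgroup generated by $-1$, the $X(a)-X(b)$ and the $Y(a)$, written additively. Let $f(a)\in G$ be the class of $s(a)$, with $f(0)=0$. By \eqref{XY},
\[
f(a+b)+f(a-b)=2f(a)+2f(b)\qquad(a,b\in A).
\]
Put $\beta(a,b):=f(a+b)-f(a)-f(b)$. As usual, the parallelogram law implies that $f(ka)=k^2f(a)$ and that $2\beta$ is biadditive. Since $\beta(a,b)=4\beta(a/2,b/2)$, the map $\beta$ itself is biadditive. Hence $\Psi_v$ is trivial in $G$, which proves the first claim.

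The last equation of \eqref{XY} is an equality of two products. Therefore $p(a):=(x(a),y(a))$ is an $S$-point of the elliptic curve $y^2=4x^3-\gamma_2x-\gamma_3$. Put $p(0):=O$. We claim that $p$ is a homomorphism. Clearly $p(-a)=-p(a)$.

Suppose that $a+b+c=0$, with $a,b,c$ non-zero and pairwise distinct up to sign. Put $T_a:=s(2a)s(b-c)s(b)s(c)$, and define $T_b$, $T_c$ cyclically. Then
\[
Y(a)(X(b)-X(c))=T_a/(s(a)s(b)s(c))^3 .
\]
Relation \eqref{Ws} at the arguments
\[
\Bigl(a+\frac{b-c}2,\ \frac{b+c}2,\ \frac{b-c}2,\ a-\frac{b-c}2\Bigr)
\]
reads $-T_c=T_a+T_b$. So $p(a)$, $p(b)$, $p(c)$ are collinear. Their $x$-coordinates differ by units, so they make up the whole intersection of the line with the curve, and their sum is $O$ \cite[Theorem 2.1.2]{KM}. For arbitrary $a,b$ with $a,b,a+b\ne0$, and all $t$ outside a finite set, we now have
\[
p(a+b)+p(t)=p(a+b+t)=p(a)+p(b+t)=p(a)+p(b)+p(t).
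\]
This proves the claim.

Let $\sigma\in S$ evaluate to zero. After multiplying by a unit, $\sigma$ is a polynomial $H$ over $\Q$ in $\gamma_2$, $\gamma_3$ and the $x(a)$, $y(a)$, with $a$ in a finite set $\Sigma\subset M^{-1}\sum\Z w_i$. Consider the smooth variety over $\Q$ of tuples $(g_2,g_3,P_1,\dots,P_\rho)$, where the $P_i$ lie on the non-singular curve $y^2=4x^3-g_2x-g_3$ and $\sum Ma_iP_i\ne O$ for all $a=\sum a_iw_i\in\Sigma$. Then $H$ defines a regular function on this variety. Since $p$ is a homomorphism, the $p(w_i/M)$ give an $S$-point at which this function has the value $\sigma$.

By uniformization, every complex point arises from some $(\tau,w)$ by the scaling $(g_2,g_3,x,y)\mapsto(t^4g_2,t^6g_3,t^2x,t^3y)$. By Lemma \ref{separate}, each weighted homogeneous part of $H$ evaluates to zero. So the function vanishes at every complex point, hence is zero, and $\sigma=0$.
\end{proof}

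We return to the variables $u_i$ and to products of size $N$ in base $q$. We may replace $N$ by a bounded multiple. Put
\[
K:=72N^2,\qquad z:=(1,\tau,u_1,\dots,u_n)/K,\qquad \psi_v:=\Psi_v|_{w=z}.
\]
Each $\psi_v$ is a product or zero, and has an integral weight. In the next lemma, the $B_{ik}$ are also evaluated at $z$.

\begin{lemma}\label{lift}
Every product of size $N$ in base $q$ can be written as
\[
c\,J_1^\epsilon\,e(w)\prod_{3\le i\le k}B_{ik}^{\,n_{ik}}\prod_v\psi_v^{\,n_v},
\]
where $c\in\C^*$, $\epsilon\in\{0,1\}$, $w\in\Q\tau+U$, and both $\sum|n_v|$ and the $v$ which occur are polynomially bounded. Moreover $e(1/K)=\mu_1(\psi)/\mu_2(\psi)$, where $\mu_1$ and $\mu_2$ each consist of four non-zero factors $\psi_v$ with $v\in\Z\mathbf e_1+\Z\mathbf e_2$.
\end{lemma}

\begin{proof}
With $\zeta=e(1/3)$, comparison of factors gives
\[
j(-1,q^{1/2},-q^{1/2};q)=2J_1^3,\qquad j(\zeta,q^{1/3},\zeta q^{1/3},\zeta^2q^{1/3};q)=(1-\zeta)J_1^4 .
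\]
So $J_1^6$ and $J_1^8$, and hence $J_1^2$, can be written using constants, monomials and values of $s$ on $\frac16\Lambda$. The given product is therefore $cJ_1^\epsilon e(w)\prod s(v\cdot z)^{\pm1}$ with every $v\in12N\Z^\rho$. By \eqref{net}, each such $s(v\cdot z)$ is $\psi_v$ times integral powers of the $B_{ik}^K$.

Let $v=\mathbf e_1+\mathbf e_2$. By \eqref{quasi} and \eqref{net},
\[
\frac{\psi_{v+K\mathbf e_i}\,\psi_{v+\mathbf e_k}}{\psi_v\,\psi_{v+\mathbf e_k+K\mathbf e_i}}=
\begin{cases}B_{1k}^K&\text{if }i=1,\\ e(z_k)B_{2k}^K&\text{if }i=2.\end{cases}
\]
This eliminates the $B_{1k}$ and $B_{2k}$. Dividing the case $(i,k)=(2,1)$ by the case $(1,2)$ gives $e(1/K)$.
\end{proof}

For $F\in\cP$, let $\ell(F)$ be the least number of three-term relations with sum $F$, or $\infty$ if there is none. Multiplying $F$ by a sum of $h$ products multiplies $\ell(F)$ by at most $h$.

Let $|v|$ be the supremum norm. Let $\mathcal Z$ be the variety over $\Q$ of tuples $(g_2,g_3,P_1,\dots,P_\rho)$ as above with $v\cdot P\ne O$ for $0<|v|\le12$. By \eqref{net}, each $\Psi_v$ is regular on $\mathcal Z$ and vanishes exactly where $v\cdot P=O$. So $\mathcal Z$ is affine. Its coordinate ring is generated by $g_2$, $g_3$, the inverse of the discriminant, the coordinates of the $P_i$, and the $\Psi_v^{\pm1}$ with $0<|v|\le12$. Write this ring as $\mathcal R/\mathfrak p$, where $\mathcal R$ is a polynomial ring with one variable for each generator. Neither $\mathcal R$ nor $\mathfrak p$ depends on $N$.

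Define a homomorphism $\pi\colon\mathcal R\to\cP$ by sending each variable to the corresponding sum of products, as given by \eqref{net} and \eqref{coords}, and then putting $w=z$. Since the number of variables is bounded, a polynomial of degree $D$ is sent to a sum of $(D+2)^{O(1)}$ products.

Fix generators $p_i$ of $\mathfrak p$. Before we put $w=z$, Proposition \ref{generic} writes the image of $p_i$ as a fixed sum of three-term relations. Only finitely many values of $s$ occur in it, and for large $K$ none of them vanishes identically at $w=z$. Hence
\begin{equation}\label{bounded}
\ell(\pi(p_i))=O(1).
\end{equation}

\begin{lemma}\label{rewrite}
There are polynomials $W_v\in\mathcal R$ of degree $(2|v|)^{O(1)}$ representing $\Psi_v$ on $\mathcal Z$, with the following property. If $G$ is a polynomial over $\C$ in the $\Psi_v$ with $0<|v|\le T$, having degree at most $T$ and at most $T$ terms, then
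\[
\ell\bigl(G(\psi)-\pi(G(W))\bigr)\le(2T)^{O(1)}.
\]
\end{lemma}

\begin{proof}
For $|v|\le12$ let $W_v$ be the corresponding variable. For $|v|>12$ choose $v'\equiv v\pmod2$ with $0<|v'|\le2$, and put $a=(v+v')/2$, $b=(v-v')/2$ and $c=\mathbf e_1$. Since $\Psi_c=1$, the case $t=0$ of \eqref{Ws} gives
\begin{equation}\label{double}
\Psi_v=\Psi_{v'}^{-1}\bigl(\Psi_{a+c}\Psi_{a-c}\Psi_b^2-\Psi_{b+c}\Psi_{b-c}\Psi_a^2\bigr).
\end{equation}
The indices in the parentheses are non-zero and have norm less than $2|v|/3$. Define $W_v$ by this recursion. Its depth is $h=O(\log|v|)$, and $\deg W_v\le5^h$.

We claim that $\psi_v-\pi(W_v)$ is a sum of at most $9^h$ terms $\pi(H)R$, where $R$ is a three-term relation and $\deg H\le5^h$. Indeed, \eqref{double} at $w=z$ costs one relation. To each of its two terms we apply
\begin{equation}\label{telescope}
\prod_i\psi_{v_i}-\prod_i\pi(W_{v_i})=\sum_i\pi\Bigl(\prod_{k<i}W_{v_k}\Bigr)\bigl(\psi_{v_i}-\pi(W_{v_i})\bigr)\prod_{k>i}\psi_{v_k}.
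\end{equation}
The last factor is a single product or zero, so it is absorbed into $R$. The claim follows by induction, since $1+8\cdot9^{h-1}\le9^h$ and $1+4\cdot5^{h-1}\le5^h$.

We expand the $\pi(H)$ only now. This gives $\ell(\psi_v-\pi(W_v))\le(2|v|)^{O(1)}$. Applying \eqref{telescope} to each term of $G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
By Lemma \ref{common} we may work in base $q$. Write every term as in Lemma \ref{lift}. The exponents $n_{ik}$ are determined by the index of $\prod B_{ik}^{n_{ik}}$. By Lemma \ref{separate}, the identity splits into at most $N$ identities, each of the form (product)$\,\cdot\,G(\psi)$. Here $G$ is a weighted homogeneous polynomial over $\C$ in the $\Psi_v$, with polynomially bounded degree, indices and number of terms. We must bound $\ell(G(\psi))$.

Let $\Theta$ be the product of the $\Psi_v$ over the non-zero $v=(v_1,v_2,0,\dots,0)$ with $0\le v_1,v_2<K$. Let $\Xi:=\mu_1(\Psi)-e(1/K)\mu_2(\Psi)$. The subscheme of $\mathcal Z_\C$ defined by
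\[
\Psi_{K\mathbf e_1}=\Psi_{K\mathbf e_2}=0,\qquad\Theta\neq0
\]
is reduced, since multiplication by $K$ is \'etale. On it, $P_1,P_2$ is a basis of the $K$-torsion.

Suppose first that this basis has the same Weil pairing as $(1/K,\tau/K)$. Since $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\Z/K\Z)$ is surjective, the point is then a scaling of $w=z$ for some $(\tau,u)$. So $G=0$ and $\mu_1/\mu_2=e(1/K)$ there. Every other point is the image of such a point under an automorphism of $\C$ which moves $e(1/K)$. As $\mu_1/\mu_2$ is defined over $\Q$, its value there is a different $K$-th root of unity. Thus $\mu_1/\mu_2$ is locally constant, and $\Xi=0$ cuts out a reduced union of components on which $G$ vanishes.

By the Nullstellensatz, $G(W)$ lies in the ideal of $(\mathcal R\otimes\C)[t]$ generated by
\[
p_i,\qquad W_{K\mathbf e_1},\qquad W_{K\mathbf e_2},\qquad \Xi(W),\qquad t\,\Theta(W)-1 .
\]
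We now use Hermann's theorem \cite{He}, \cite[Appendix]{MM}: if $f$ lies in an ideal generated by $k$ polynomials of degree at most $D$ in $\nu$ variables over $\C$, then it is a combination of them with coefficients of degree at most $\deg f+(kD)^{2^\nu}$. Here $k$ and $\nu$ are bounded and $D$ is polynomial. Putting $t=1/\Theta(W)$ and clearing denominators gives
\[
\Theta(W)^hG(W)=\sum_iH_ip_i+HW_{K\mathbf e_1}+H'W_{K\mathbf e_2}+H''\,\Xi(W),
\]
with $h$ and all degrees polynomial.

Apply $\pi$ to this equation. In $\cP$ we have $\psi_{K\mathbf e_1}=\psi_{K\mathbf e_2}=\Xi(\psi)=0$. So \eqref{bounded} and Lemma \ref{rewrite} show that the image of the right side has polynomial $\ell$. By Lemma \ref{rewrite} again, so does $\Theta(\psi)^hG(\psi)$. Since $\Theta(\psi)$ is a product, we may divide by it.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that the rules account for all dependence among the Appell--Lerch series. Call a finite set of pairs $(r,x)$, with $r\in\Q_{>0}$ and $x$ a monomial, \emph{reduced} if the following hold.
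\begin{itemize}
\item[($i$)] The quotient of two distinct values of $r$ is never a rational square.
\item[($ii$)] If $(r,x)$ and $(r,x')$ are distinct, then $x'\notin x^{\pm1}q^{r\Z}$.
\item[($iii$)] If $x^2\in q^{r\Z}$, then $x\in\{\pm1,\pm q^{r/2}\}$.
\end{itemize}
Call $(r,x,k)$ \emph{redundant} if $x=1$ and $k$ is odd, or if $x\in\{-1,\pm q^{r/2}\}$ and $k$ is even.

\begin{proposition}\label{independent}
Given a reduced set, choose one admissible $z$ for each pair. Then the functions $m_k(x,q^r,z)$ with $(r,x,k)$ not redundant are algebraically independent over the ring of functions generated by all products and all $L_k(x;Q)$.
\end{proposition}

\begin{proof}
Suppose that there is a non-trivial relation. Put $\tau=-1/T$ and $u=y/T$, with $y\in\C^n$ fixed and general, so that the relation remains non-trivial. Let $\cO$ be the field of convergent Laurent series in $T^{-1/2}$. Let $\cK$ be the ring generated by $\cO$ and the meromorphic functions on the upper half-plane with a positive integer period. We regard its elements as functions for $\operatorname{Im}T$ large.

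Write $x=e(v)$ with $v=\beta+\alpha r\tau+w(u)$, where $w\in U$ and $-\frac12<\beta\le\frac12$. Put $T_r:=T/r$ and $c:=w(y)/r-\alpha$. Then
\[
r\tau=-1/T_r,\qquad v=(\beta T_r+c)/T_r,\qquad x\partial_x=\frac{T_r}{2\pi i}\,\partial_c .
\]
By the transformation laws of $\eta$ and of the Jacobi theta function, $J(q^r)$ and $j(x;q^r)$ are each a non-zero element of $\cO$ times a periodic function, and $L_k(x;q^r)\in\cK$. Roots of unity in the bases are removed by Lemma \ref{common} and \eqref{Leasy}. So the coefficients of the relation lie in $\cK$.

Zwegers' function is $\mu(a,b;\tau)=-iq^{-1/8}e(\frac{a-b}2)\,m(e(a-b),q,e(b))$. It satisfies \cite[Proposition 1.5]{Zw}
\[
\frac{e^{\pi i(a-b)^2/T}}{\sqrt{-iT}}\,\mu\Bigl(\frac aT,\frac bT;-\frac1T\Bigr)+\mu(a,b;T)=\frac1{2i}\int_{\mathbb R}\frac{e^{\pi iT\xi^2-2\pi(a-b)\xi}}{\cosh\pi\xi}\,d\xi .
\]
Apply this with $T_r$ in place of $T$ and with $a-b=\beta T_r+c$. Replace $\xi$ by $\xi-i\beta$ and move the contour back to $\mathbb R$. If $\beta=\frac12$, this gives a principal value and a half-residue independent of $T$. With
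\[
g(\xi):=\frac{e^{-2\pi c\xi}}{\cosh\pi(\xi-i\beta)},\qquad \phi_k(\xi):=\xi^kg(\xi)+(-\xi)^kg(-\xi),
\]
and
\[
H_k(T):=\int_0^\infty e^{\pi iT_r\xi^2}\phi_k(\xi)\,d\xi,
\]
we obtain
\[
m(x,q^r,z)=c_0\,T^{1/2}e^{p(c)/T}\bigl(H_0(T)+\text{a periodic function of }T\bigr),
\]
where $c_0\ne0$ and $p$ is a polynomial. Differentiating in $c$ shows that, modulo $\cK$, the function $m_k$ is an $\cO$-linear combination of $H_0,\dots,H_k$ in which $H_k$ has a non-zero coefficient.

For $x=1,\,-1,\,q^{r/2},\,-q^{r/2}$, the function $g$ is respectively
\[
1/\cosh\pi\xi,\qquad i/\sinh\pi\xi,\qquad 1+\tanh\pi\xi,\qquad i(1+\coth\pi\xi).
\]
So in the redundant cases $\phi_k$ is a polynomial and $H_k\in\cO$. Let $\mathbf H=(H^{(1)},\dots,H^{(h)})$ list the remaining integrals, for $k$ up to the largest value which occurs. It suffices to prove that they are algebraically independent over $\cK$.

The function $\phi_k$ is even and regular at $0$. Its poles are simple and lie on the imaginary axis. Rotating the ray of integration within the right half-plane continues $H_k$ to $-\pi<\arg T<2\pi$, and $H_k$ is bounded for $|T|\ge1$ in closed subsectors. We shall use the following consequence of the Blaschke condition.
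\begin{itemize}
\item[($*$)] A holomorphic function of polynomial growth in $\operatorname{Re}T>C$ which vanishes at $T_0+Mt$ for all large integers $t$ is zero.
\end{itemize}

Let $-\pi<\arg T<0$. Then $H_k(T)$ is an integral along a ray in the first quadrant. Also $H_k(e^{2\pi i}T)$ is an integral along a ray in the fourth quadrant, and so, by evenness, minus an integral along a ray in the second. The residue theorem gives
\begin{equation}\label{jump}
H_k(e^{2\pi i}T)=F_k(T)-H_k(T),\qquad F_k(T):=2\pi i\sum_{\nu>0}\bigl(R_k(\nu)-R_k(-\nu)\bigr)e^{-\pi iT\nu^2/r}.
\end{equation}
Here $R_k(\nu)$ is the residue of $\xi^kg(\xi)$ at $i\nu$. It is supported on $\beta+\frac12+\Z$, where it is a non-zero constant times $\nu^ke((\frac12-c)\nu)$. The function $F_k$ has an integer period.

We claim that $1$ and the components of the corresponding vector $\mathbf F$ are linearly independent over $\C$. By ($i$), different $r$ give disjoint sets of exponents $\nu^2/r$, so we fix $r$. Exponential polynomials $R_k$ with distinct $(k,\beta\bmod1,c\bmod1)$ are linearly independent on $\Q\setminus\{0\}$. Replacing $\nu$ by $-\nu$ replaces $(\beta,c)$ by $(-\beta,-c)$, up to a constant factor. By ($ii$), and since $y$ is general, the only coincidences among the $R_k(\pm\nu)$ come from the four values of $x$ in ($iii$). For these, the non-redundant $R_k$ are odd. This proves the claim.

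Let $\mathfrak a\subset\cO[Z_1,\dots,Z_h]$ be the ideal of relations satisfied by $\mathbf H$. For $P\in\mathfrak a$, let $P^*$ be obtained by changing the sign of $T^{-1/2}$ in the coefficients. Analytic continuation and \eqref{jump} give $P^*(\mathbf F(T)-\mathbf H(T))=0$ for large $T$ in the lower half-plane. Fix $T_1$ in the lower half-plane. Since $\mathbf F$ is periodic, ($*$) shows that $P^*(\mathbf F(T_1)-Z)\in\mathfrak a$. Doing this twice, we find that $\mathfrak a$ is stable under translation by $\mathbf F(T_1)-\mathbf F(T_2)$. By the claim these vectors span $\C^h$, so the group they generate is Zariski dense. Hence $\mathfrak a=0$.

Finally, suppose that $\sum_l f_l(T)P_l(\mathbf H(T))=0$, with $f_l$ periodic and $P_l\in\cO[Z]$. For a general $T_0$ with large imaginary part, ($*$) gives $\sum_lf_l(T_0)P_l\in\mathfrak a=0$. Evaluating the coefficients at $T=T_0$ shows that $\sum f_lP_l$ is the zero polynomial.
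\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We make a bounded number of rounds of substitutions. In each round, a symbol is replaced by an expression of polynomial size and bounded order, by means of a derivation of polynomial length. Since a term contains a bounded number of symbols, the total size and length remain polynomial. By an \emph{auxiliary} root of unity we mean one whose order is the smallest prime not dividing the denominators used so far. These primes are polynomially bounded. They ensure that no factor $j$ vanishes in the instances below.

We begin with the symbols $m_k(x,Q,z)$. Let $z_1$ and $z_2$ be auxiliary roots of unity. Use \eqref{split} with $d=1$ to replace $z$ by $z_1$. Write $Q^h=q^N$ and $h=h_0h_1^2$ with $h_0$ squarefree. Now use \eqref{split} with $d=Nh_1$ and $z'=z_2$. The new base is $Q^{d^2}=q^{N^3/h_0}$, so condition ($i$) holds, and all bases which have appeared have a power equal to $q^{N^3}$.

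Next use \eqref{shift} and \eqref{flip} to move each first argument to one representative of its class, so that ($ii$) and ($iii$) hold. This takes polynomially many shifts. After a use of \eqref{flip}, we return from $z_2^{-1}$ to $z_2$ by way of $z_1$.

Omit the last two arguments of $m$, and let $\equiv$ denote equality modulo the rules and terms free of $m$. The same rules give
\[
m(x_0t)\equiv x_0t^{-1}m(x_0/t)\quad(x_0=\pm1),\qquad m(x_0t)\equiv-m(x_0/t)\quad(x_0=\pm q^{r/2}).
\]
Applying $(t\partial_t)^k$ at $t=1$ expresses each redundant $m_k(x_0)$ through the $m_i(x_0)$ with $i<k$ and terms free of $m$. Our identity has now become a polynomial in the functions of Proposition \ref{independent}. So each of its coefficients is an identity involving only products and the $L_k$.

Consider one such coefficient. By Lemma \ref{common} and \eqref{Leasy}, we may assume that its only base is $q$. For $k\ge3$, apply $(a\partial_a)(b\partial_b)^{k-2}$ to \eqref{Ladd}, and take $a$ and $b$ auxiliary and $c=x/ab$. This expresses $L_k(x)$ through products and the $L_i$ with $i<k$. If $x\notin-q^\Z$, apply $a\partial_a$ to \eqref{Ladd}, and take $a=-1$, $b$ auxiliary and $c=-x/b$. This expresses $L_2(x)$ through $E$, products and the $L_1$. If $x\in-q^\Z$, then $L_2(x)=E$ by \eqref{Leasy}.

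For the $L_1$, put $f(v):=L_1(e(v);q)$ for $v\notin\Lambda$ and $f(v):=0$ for $v\in\Lambda$. Let $\equiv$ now denote equality modulo the rules and sums of products. By \eqref{Leasy}, $f$ is odd and $\Lambda$-periodic. Suppose that $a,b,a+b\notin\Lambda$, and let $e(t)$ and $e(t')$ be auxiliary. Using \eqref{Ladd} for the triples $(a,b,t+t')$ and $(a+b,t,t')$, we get
\[
f(a)+f(b)-f(a+b)\equiv f(t)+f(t')-f(t+t').
\]
Replacing $(a,b)$ by $(-a,-b)$ changes the sign of the left side only. Hence $f(a+b)\equiv f(a)+f(b)$. The cases where one of $a,b,a+b$ lies in $\Lambda$ follow from \eqref{Leasy}. If the current size is $N'$, then polynomially many such steps give
\[
N'f(v)\equiv f(N'v)\equiv\sum_ic_i\mathcal L_i,\qquad c_i\in\Z .
\]

We are left with a polynomial in $\mathcal L_1,\dots,\mathcal L_n,E$ with coefficients in $\cP$. By Lemmas \ref{lift} and \ref{separate}, each coefficient is an identity. By Theorem \ref{products} and Lemma \ref{cocycle}, it has a derivation of polynomial length.

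If the original identity contains only symbols $m(x,Q,z)$, then no derivative and no Lambert series is ever introduced. This proves the last assertion.
\end{proof}

\section{Rank deviations revisited}

Let $\overline R(z;q)$ and $\overline R_2(z;q)$ be the two-variable generating functions of the rank and the $M_2$-rank of overpartitions. By \cite[Section 3]{LO},
\begin{equation}\label{Rbar}
\begin{aligned}
(1+z)\overline R(z;q)&=(1-z)\bigl(1-2m(z^{-2}q,q^2,z)\bigr),\\
(1+z)\overline R_2(z;q)&=(1-z)\bigl(2m(zq,q^2,q)-1\bigr).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Corollary \ref{ranks}]
At $z=1$ both generating functions equal $J_2/J_1^2$. At a root of unity $z\ne\pm1$, \eqref{Rbar} gives expressions of order $1$.

At $z=-1$ we differentiate \eqref{Rbar}. In the first line, we begin by changing the third argument of $m$ to $-1$. The resulting theta quotient has the factor $j(-z;q^2)$, which has a simple zero at $z=-1$, so its derivative there is a product. Thus $\overline R(-1;q)$ is a combination of $m_1(q,q^2,-1)$ and a product. Similarly, $\overline R_2(-1;q)$ is a multiple of $m_1(-q,q^2,q)$.

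Averaging over $z^M=1$ selects the rank modulo $M$. Averaging over the substitutions $q\mapsto e(i/A)q^{1/A}$ selects the progression. The result has order $1$ and size polynomial in $N$, so Theorem \ref{main} applies.
\end{proof}

We close with an illustration. Let $\overline D(a,M)$ be the generating function of $\overline N(a,M,n)-\overline p(n)/M$, where $\overline p(n)$ counts the overpartitions of $n$. In \cite[Section 4]{LO}, the formula
\[
\overline D(0,6)+\overline D(1,6)=\frac{2J_2^4}{3J_1^2J_6}
\]
is reduced to
\begin{equation}\label{example}
3\frac{J_2^6J_3^3J_{12}}{J_1^3J_4^3J_6^3}+\frac{J_1J_2^4J_{12}}{J_3J_4^3J_6}=4\frac{J_2^4}{J_1^2J_6},
\end{equation}
which is then left to a computation with modular forms.

\begin{proposition}
Identity \eqref{example} is a single three-term relation.
\end{proposition}

\begin{proof}
Let $\zeta=e(1/3)$ and $a=iq^{1/2}$, and take $(b,c,t,Q)=(\zeta,-1,1,q)$ in \eqref{W}. Since $q/a=-a$, we have $j(-a;q)=j(a;q)$. So \eqref{W} becomes
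\[
j(\zeta;q)^2=j(-\zeta;q)^2-\zeta\,j(-1;q)^2\,\frac{j(a\zeta,a/\zeta;q)}{j(a;q)^2}.
\]
Comparison of factors gives
\begin{align*}
j(\zeta;q)^2&=-3\zeta J_3^2,& j(-\zeta;q)^2&=\zeta\,\frac{J_1^4J_6^2}{J_2^2J_3^2},\\
j(-1;q)^2&=4\,\frac{J_2^4}{J_1^2},& \frac{j(a\zeta,a/\zeta;q)}{j(a;q)^2}&=\frac{J_1^3J_4^3J_6^2}{J_2^6J_3J_{12}}.
\end{align*}
Multiplying through by $J_2^6J_3J_{12}/(\zeta J_1^3J_4^3J_6^3)$ yields \eqref{example}.
\end{proof}

\end{document}
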